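\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator\Var{\mathrm{Var}}
\DeclareMathOperator\Ent{\mathrm{Ent}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Separating Entropy Contractions in Markov Chains:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A reversible Markov kernel $P=KK^*$ has five standard contraction constants: the log-Sobolev
  constant, the half-step and full-step entropy contraction rates, the modified log-Sobolev
  constant, and the spectral gap. Caputo, Chen, Gu and Polyanskiy proved that no two of them are
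  comparable up to universal factors, and that $P^{m+1}$ can contract entropy arbitrarily better
  than $P^m$. We give a short, self-contained proof of their theorem.

  The substantial step is a modified log-Sobolev inequality for a three-state chain, which was
  originally obtained from a regularization lemma and a nested case analysis. We derive it from
  one algebraic identity and one truncation. The argument also identifies the leading constant,
  where previously the order of magnitude was known.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

A Markov kernel $P$ can be iterated in discrete time or run in continuous time through the
semigroup $T_t=e^{t(P-I)}$. The decay of relative entropy is measured by a strong data processing
inequality (SDPI) in the first case, and by a modified log-Sobolev inequality (MLSI) in the second.
It was asserted in \cite{DMLM03} that the corresponding constants agree up to universal factors
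when $P=KK^*$. Caputo, Chen, Gu and Polyanskiy \cite{CCGP} refuted this, and showed more generally
that none of the standard comparisons between contraction constants can be reversed.

The hardest of their separations is the one between the MLSI and the full-step SDPI. It uses a
three-state chain adapted from M\"unch \cite{Mun23}. A single test measure shows that the SDPI is
poor for this chain. The work lies in showing that the MLSI is better, since that requires an
estimate for every function. In \cite{CCGP} the estimate is proved by applying a regularization
lemma of Tikhomirov and Youssef \cite{TY24} and then dividing the remaining functions into five
regions. We know of no other proof in the literature.

Our contribution is a direct proof of this estimate, in two short steps (Lemma~\ref{lem:key}). We
keep the birth-death chains of \cite{CCGP}, and include brief proofs of the other separations so
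that the whole theorem is established here. Beyond calculus, the only tools are the joint convexity
of relative entropy and the data processing inequality.

\medskip
\textbf{Organization.} The remainder of this section defines the constants and states the result,
Theorem~\ref{thm:main}. Section~\ref{sec:factor} describes the kernels and their factorizations.
Section~\ref{sec:comparison} proves the separations one at a time and ends with a comparison to
earlier arguments.

\medskip
\textbf{Notation.} We follow the notation of \cite{CCGP}. The distribution $\pi$ has full support
on a finite set $\cX$, and $P$ is reversible with respect to $\pi$. Relative entropy is written
$D(\cdot\|\cdot)$, logarithms are natural, and $\Ent_\pi(f)=\pi[f\log f]-\pi[f]\log\pi[f]$. The
adjoint of a Markov kernel $K:\cX\to\cY$ is $K_\pi^*(y,x)=\pi(x)K(x,y)/(\pi K)(y)$, where outputs
$y$ with $(\pi K)(y)=0$ are discarded. The pair $(\pi,P)$ is \emph{factorizable} if $P=KK_\pi^*$
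for some $K$.

\subsection{Continuous-time contraction notions}

The Dirichlet form of $(\pi,P)$ is
\[
  \cE_{\pi,P}(f,g)=\frac12\sum_{x,y}\pi(x)P(x,y)\,(f(x)-f(y))(g(x)-g(y)).
\]
The log-Sobolev constant $\rho(\pi,P)$, the modified log-Sobolev constant $\rho_0(\pi,P)$ and the
Poincar\'e constant $\lambda(\pi,P)$ are the optimal constants in
\[
  \rho\Ent_\pi(f)\le\cE_{\pi,P}(\sqrt f,\sqrt f),\qquad
  \rho_0\Ent_\pi(f)\le\cE_{\pi,P}(f,\log f),\qquad
  \lambda\Var_\pi(f)\le\cE_{\pi,P}(f,f).
\]
Here $f$ ranges over nonnegative, positive and real functions, respectively.

\subsection{Discrete-time contraction notions}

The half-step and full-step entropy contraction rates, $\alpha(\pi,K)$ and $\delta(\pi,P)$, are the
optimal constants for which all distributions $\nu$ on $\cX$ satisfy
\[
  D(\nu K\|\pi K)\le(1-\alpha)D(\nu\|\pi),\qquad D(\nu P\|\pi)\le(1-\delta)D(\nu\|\pi).
\]

\subsection{Continuous-time versus discrete-time contraction}

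For $P=KK_\pi^*$ it is known that
\begin{align} \label{eqn:chain}
  \rho\le\alpha\le\delta\le\rho_0\le2\lambda .
\end{align}
From left to right, these are \cite[Prop.~6]{Mic97}, data processing, \cite[Lemma 2.7]{BCPSV21} and
\cite[Prop.~3.6]{BT06}. All five constants are positive when $P$ is irreducible. The main result
of \cite{CCGP} is that every step of \eqref{eqn:chain} can lose an unbounded factor.

\begin{theorem}[Caputo, Chen, Gu and Polyanskiy] \label{thm:main}
  Each of the ratios
  \[
    \frac{\alpha}{\rho},\qquad \frac{\delta}{\alpha},\qquad \frac{\rho_0}{\delta},\qquad
    \frac{\lambda}{\rho_0},\qquad
    \frac{\delta(\pi,P^{m+1})}{\delta(\pi,P^m)}\quad(\text{for any fixed }m\ge1)
  \]
  is unbounded over irreducible factorizable pairs $(\pi,P=KK_\pi^*)$. More precisely, write
  $\ell=\log(1/\min_x\pi(x))$. There are examples with $\ell\to\infty$ on which these ratios are,
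  respectively, $\Omega(\ell)$, $\Omega(\ell)$, $\Omega(\log\ell)$, $\Omega(\ell)$ and
  $\Omega_m(\ell)$.
\end{theorem}

The theorem is the union of Propositions~\ref{prop:rho}, \ref{prop:steps}, \ref{prop:mlsi}
and~\ref{prop:gap}. Table~\ref{tab:example} shows that one three-point probability space already
separates all four adjacent pairs in \eqref{eqn:chain}.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|c|c|c|c|}
    \hline
    Kernel $P$ & Smaller constant & Larger constant & Reference \\ \hline
    $P(x,\cdot)=\pi$, with $K$ constant & $\rho\le1/\ell$ & $\alpha=1$
      & Proposition~\ref{prop:rho} \\ \hline
    $B^2$, with $K=B$ & $\alpha\le(\log3)/\ell$ & $\delta\ge1/16$
      & Proposition~\ref{prop:steps} \\ \hline
    $B$ & $\delta\le(\log3)/\ell$ & $\rho_0\sim(\log\ell)/(4\ell)$
      & Proposition~\ref{prop:mlsi} \\ \hline
    $B$ & $\rho_0\sim(\log\ell)/(4\ell)$ & $\lambda\ge1/16$
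      & Proposition~\ref{prop:gap} \\ \hline
  \end{tabular}
  \caption{Separations on three states. Here $(\pi,B)$ is Example~\ref{ex:chain} with $m=1$.}
  \label{tab:example}
\end{table}

\section{Factorizable kernels} \label{sec:factor}

We work with the following family from \cite[Section 3.2]{CCGP}.

\begin{example}[A path with one heavy endpoint] \label{ex:chain}
  Take an integer $m\ge1$ and a real number $M\ge1$. Set $N=M+m+1$ and $\ell=\log N$. On
  $\cX=\{0,1,\dots,m+1\}$, let $\pi(0)=M/N$ and $\pi(x)=1/N$ for $x\ge1$. Let $B$ be the
  birth-death kernel with
  \[
    B(x,y)=\frac1{4N\pi(x)}\qquad\text{for }|x-y|=1,
  \]
  the remaining mass being placed on the diagonal. Thus $B(0,1)=\frac1{4M}$, and every other move
  to a neighbor has probability $\frac14$. The pair $(\pi,B)$ is reversible, $B(x,x)\ge\frac12$
  for all $x$, and
  \begin{align} \label{eqn:dirichlet}
    4N\,\cE_{\pi,B}(f,g)=\sum_{x=0}^{m}(f(x+1)-f(x))(g(x+1)-g(x)).
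  \end{align}
\end{example}

The usual factorization of a lazy chain through its edges applies to $B$. Let $K$ send $x$ to the
set $\{x,y\}$ with probability $2B(x,y)$ for each $y\ne x$, and to $\{x\}$ with probability
$2B(x,x)-1$. By reversibility, $K_\pi^*$ returns a uniform element of the given set. Hence
$KK_\pi^*$ and $B$ agree off the diagonal, and therefore everywhere.

Reversibility also says that $B_\pi^*=B$. So $B^2$ is factorizable with factor $K=B$, and
$\alpha(\pi,B)=\delta(\pi,B)$ by definition.

\section{Comparison between constants} \label{sec:comparison}

Throughout this section, $\pi$, $B$, $N$ and $\ell$ are as in Example~\ref{ex:chain}, and
asymptotic statements refer to $M\to\infty$. Since Shannon entropy on $\cX$ is at most $\log(m+2)$,
every distribution $\nu$ satisfies
\begin{align} \label{eqn:test}
  D(\nu\|\pi)\ge\sum_x\nu(x)\log\frac1{\pi(x)}-\log(m+2)\ge(1-\nu(0))\,\ell-\log(m+2).
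\end{align}

\subsection{Log-Sobolev constant \texorpdfstring{$\rho$}{rho} vs half-step contraction
\texorpdfstring{$\alpha$}{alpha}}

\begin{proposition}[Constant channel] \label{prop:rho}
  Let $K$ map $\cX$ to a single point, so that $P=KK_\pi^*$ has $P(x,\cdot)=\pi$. Then
  $\alpha(\pi,K)=1$ and $\rho(\pi,P)\le1/\ell$.
\end{proposition}
\begin{proof}
  We have $\nu K=\pi K$ for every $\nu$, so $\alpha=1$. The indicator $f$ of state $1$ has
  $\Ent_\pi(f)=\ell/N$ and $\cE_{\pi,P}(\sqrt f,\sqrt f)\le1/N$.
\end{proof}

\subsection{Half-step contraction \texorpdfstring{$\alpha$}{alpha} vs full-step contraction
\texorpdfstring{$\delta$}{delta}}

\begin{proposition}[$m$ steps versus $m+1$ steps] \label{prop:steps}
  We have $\delta(\pi,B^m)\le\frac{\log(m+2)}{\ell}$ and $\delta(\pi,B^{m+1})\ge4^{-(m+1)}$.
  In particular, for $m=1$ and $K=B$, we have $\alpha(\pi,K)\le\frac{\log3}{\ell}$ and
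  $\delta(\pi,KK_\pi^*)\ge\frac1{16}$.
\end{proposition}
\begin{proof}
  \textbf{Upper bound on $\delta(\pi,B^m)$.}
  The point mass $\nu$ at $m+1$ has $D(\nu\|\pi)=\ell$. The chain cannot travel from $m+1$ to $0$
  in $m$ steps, so \eqref{eqn:test} gives $D(\nu B^m\|\pi)\ge\ell-\log(m+2)$.

  \textbf{Lower bound on $\delta(\pi,B^{m+1})$.}
  Walking down to $0$ and waiting there shows that $B^{m+1}(x,0)\ge\epsilon:=4^{-(m+1)}$ for all
  $x$. Hence $B^{m+1}=\epsilon Z+(1-\epsilon)R$, where $Z$ sends every state to $0$ and $R$ is a
  Markov kernel. Since $\nu Z=\pi Z$ for every $\nu$, joint convexity and data processing give
  \[
    D(\nu B^{m+1}\|\pi B^{m+1})\le(1-\epsilon)D(\nu R\|\pi R)\le(1-\epsilon)D(\nu\|\pi).\qedhere
  \]
\end{proof}

The second argument also applies to $T_t=e^{t(B-I)}$, which dominates
$e^{-t}\frac{t^{m+1}}{(m+1)!}B^{m+1}$ entrywise. Thus, for fixed $m$ and $t>0$, the rate
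$\delta(\pi,T_t)$ stays bounded below while $\delta(\pi,B^m)\to0$.

\subsection{Full-step contraction \texorpdfstring{$\delta$}{delta} vs modified log-Sobolev constant
\texorpdfstring{$\rho_0$}{rho0}}

\begin{proposition}[Three states] \label{prop:mlsi}
  For $m=1$, we have $\rho_0(\pi,B)=(1+o(1))\frac{\log\ell}{4\ell}$. Together with
  Proposition~\ref{prop:steps}, this gives $\rho_0(\pi,B)/\delta(\pi,B)=\Omega(\log\ell)$.
\end{proposition}

For $u,v>0$, define the nonnegative quantities
\[
  \phi(u,v)=u\log\frac uv-u+v,\qquad \psi(u,v)=\phi(u,v)+\phi(v,u)=(u-v)\log\frac uv .
\]
Write a positive function on $\{0,1,2\}$ as $f=(a,b,c)$, and put $H(a,b,c)=N\Ent_\pi(f)$.
By \eqref{eqn:dirichlet},
\[
  4N\,\cE_{\pi,B}(f,\log f)=\psi(a,b)+\psi(b,c).
\]
The next lemma is the core of the paper. Its proof treats bounded ratios $c/b$ by an identity, and
charges whatever part of $c$ lies above a threshold to the edge $\{1,2\}$.

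\begin{lemma} \label{lem:key}
  For all $a,b,c>0$ and $1<L\le N$,
  \[
    H(a,b,c)\le(L+2)\,\psi(a,b)+\frac{\ell}{\log L}\,\psi(b,c).
  \]
\end{lemma}
\begin{proof}
  \textbf{An identity.}
  Since $\Ent_\pi(f)=\pi[\phi(f,a)]-\phi(\pi[f],a)$ and $\phi(a,a)=0$, we have
  $H(a,b,c)\le\phi(b,a)+\phi(c,a)$. Moreover,
  \begin{align} \label{eqn:identity}
    \phi(c,a)+\phi\Bigl(b,\frac{ac}b\Bigr)=\Bigl(1+\frac cb\Bigr)\phi(b,a)+\psi(b,c),
  \end{align}
  as both sides expand to $(b+c)\log\frac ba+(c-b)\log\frac cb+(1+\frac cb)(a-b)$. Using
  $0\le\phi\le\psi$, we obtain
  \begin{align} \label{eqn:bounded}
    H(a,b,c)\le\Bigl(2+\frac cb\Bigr)\psi(a,b)+\psi(b,c).
  \end{align}
  Because $\log L\le\ell$, this proves the lemma when $c\le Lb$.

  \textbf{A truncation.}
  Let $c>Lb$. At every point, $\partial_cH=\log(c/\pi[f])\le\ell$, since $\pi[f]\ge c/N$.
  Lowering $c$ to $Lb$ and applying \eqref{eqn:bounded} there gives
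  \begin{align*}
    H(a,b,c)&\le H(a,b,Lb)+(c-Lb)\,\ell\\
    &\le(L+2)\,\psi(a,b)+(Lb-b)\log L+(c-Lb)\,\ell\\
    &\le(L+2)\,\psi(a,b)+(c-b)\,\ell .
  \end{align*}
  Finally, $(c-b)\log L\le\psi(b,c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mlsi}]
  \textbf{Lower bound on $\rho_0(\pi,B)$.}
  Take $L=\ell/\log\ell$ in Lemma~\ref{lem:key}. Both coefficients are then
  $(1+o(1))\,\ell/\log\ell$, so $\rho_0\ge(1-o(1))\frac{\log\ell}{4\ell}$.

  \textbf{Upper bound on $\rho_0(\pi,B)$.}
  For any $m$, consider a positive $f$ with $f(0)=1/M$, and let $s=\sum_{x\ge1}f(x)$. Then
  $N\pi[f]=s+1$, and \eqref{eqn:test} applied to $\nu=f\pi/\pi[f]$ yields
  \begin{align} \label{eqn:test-f}
    N\Ent_\pi(f)=(s+1)\,D(\nu\|\pi)\ge s\,\ell-(s+1)\log(m+2).
  \end{align}
  For $m=1$, we use M\"unch's test function $f=(1/M,1,\ell)$. It has
  $N\Ent_\pi(f)\ge(1-o(1))\,\ell^2$, whereas $4N\cE_{\pi,B}(f,\log f)\le\ell+\ell\log\ell$.
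\end{proof}

\subsection{Modified log-Sobolev constant \texorpdfstring{$\rho_0$}{rho0} vs Poincar\'e constant
\texorpdfstring{$\lambda$}{lambda}}

Three states suffice for the last separation as well. A longer path gives the rate stated in
Theorem~\ref{thm:main}.

\begin{proposition}[Spectral gap of the path] \label{prop:gap}
  We have $\lambda(\pi,B)\ge\frac1{4(m+1)^2}$. The ratio $\lambda(\pi,B)/\rho_0(\pi,B)$ is
  $\Omega(\ell/\log\ell)$ for $m=1$, and $\Omega(\ell)$ for $m=\lceil\log M\rceil$.
\end{proposition}
\begin{proof}
  \textbf{Lower bound on $\lambda(\pi,B)$.}
  By Cauchy--Schwarz and \eqref{eqn:dirichlet},
  \[
    N\Var_\pi(f)\le\sum_{x=1}^{m+1}(f(x)-f(0))^2\le(m+1)^2\cdot4N\,\cE_{\pi,B}(f,f).
  \]

  \textbf{Upper bound on $\rho_0(\pi,B)$.}
  For $m=1$, use Proposition~\ref{prop:mlsi}. For $m=\lceil\log M\rceil\sim\ell$, take $f(0)=1/M$
  and $f(x)=x^2$ for $x\ge1$. Since $\psi(x^2,(x+1)^2)\le2(2x+1)/x\le6$, we have
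  $4N\cE_{\pi,B}(f,\log f)\le\log M+6m\le7m$. On the other hand $s\ge m^3/3$, so
  \eqref{eqn:test-f} gives $N\Ent_\pi(f)=\Omega(m^3\ell)$. Hence $\rho_0=O(1/(m^2\ell))$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Comments on previous works}

Theorem~\ref{thm:main}, Example~\ref{ex:chain}, the edge factorization and the constant channel
all come from \cite{CCGP}. The three-state chain and the test function in
Proposition~\ref{prop:mlsi} go back to \cite{Mun23}. Proposition~\ref{prop:steps} follows the
argument of \cite{CCGP}, with the standard Doeblin decomposition in place of the comparison with
Dobrushin's coefficient (see \cite{CIRRSZ93}). For $\rho$ versus $\alpha$ and for $\rho_0$ versus
$\lambda$, the proofs in \cite{CCGP} quote an exact log-Sobolev constant from \cite{DSC96} and the
expander estimate of \cite{BT06}. Explicit test functions replace both here. The paper \cite{CCGP}
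also analyzes further models and studies extremal functions. Those results are not needed for
Theorem~\ref{thm:main}, and we do not revisit them.

The new part is Lemma~\ref{lem:key}, together with the resulting constant $\frac14$ in
Proposition~\ref{prop:mlsi}, where \cite{CCGP} obtained $\rho_0=\Theta(\log\log M/\log M)$. Its
ingredients are classical. The bound $\Ent_\pi(f)\le\pi[\phi(f,a)]$ is the variational formula used
by Holley and Stroock \cite{HS87}. Identity \eqref{eqn:identity} is the three-point identity for
the Bregman divergence $\phi$, combined with Young's inequality for the cross term. The idea of
passing to functions with bounded ratios across edges is that of \cite{TY24,STY23}, where small
values are raised along all edges of the graph. In our setting it is enough to lower a single
value, and one derivative bounds the cost. No lower bound on $a$ is needed, and nearly constant
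functions require no separate treatment, because \eqref{eqn:bounded} holds for all positive
$(a,b,c)$.

\end{document}
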